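\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Lam}{\Lambda}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[Two-stage spaces and torus actions]{Two-Stage Spaces and Torus Actions of Complete Intersection Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an $r$-torus act almost freely on an elliptic space $X$ with a two-stage minimal model. If the pure relations of the Borel model generate a complete intersection ideal, we show that $\dim H(X;\Q)\ge 2^{(r-\chi_\pi)/2}\ge 2^r$, where $\chi_\pi$ is the homotopy Euler characteristic. No restriction is placed on the degrees of the generators or on the word length of the differential. The proof combines a normal form for the Borel model with a substitution inequality for Koszul complexes over exterior algebras. For spaces with only odd rational homotopy, we also prove some new cases of the toral rank conjecture that require no hypothesis on the relations.
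\end{abstract}

\maketitle

\section{Introduction}

A torus action is \emph{almost free} if all its isotropy groups are finite. The following problem of Halperin \cite{Ha85} is the motivation for this paper.

\begin{conjecture}[The toral rank conjecture]\label{conj}
If $T^r$ acts almost freely on a simply connected finite complex $X$, then $\dim H(X;\Q)\ge 2^r$.
\end{conjecture}

The general lower bounds in the literature are linear in $r$ \cite{AP,Am,Zo}. The conjecture is known for pure spaces \cite{Ha85}, for two-step nilpotent Lie algebras and their central tori \cite{DS,Ti}, and, by Walker's theorem \cite{Wa}, when the Borel construction is formal \cite{AZ}. Its analogue for $(\mathbb{Z}/2)^r$ was proved recently \cite{VdB}. Its analogue for complexes of free modules is false in characteristic zero \cite{IW}.

Our spaces are simply connected finite complexes, and \cite{FHT} is our reference for minimal models. We assume throughout that $X$ is elliptic, and write its minimal model as $(\Lam Y\otimes\Lam W,d)$. Here $Y=\langle y_1,\dots,y_q\rangle$ is evenly graded and $W$ is oddly graded of dimension $p$, so that $\chi_\pi=q-p$. The model is \emph{two-stage} if $Y\oplus W=U\oplus V$ with $dU=0$ and $dV\subseteq\Lam U$. Ellipticity then forces $V\subseteq W$.

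An almost free action of $T^r$ gives a minimal model
\[
F=(\Lam A\otimes\Lam Y\otimes\Lam W,\,D),\qquad A=\langle a_1,\dots,a_r\rangle,\quad |a_i|=2,
\]
with finite-dimensional cohomology, in which $DA=0$ and $D\equiv d$ modulo $(A)$ \cite[Prop.~4.2]{Ha85}. We call $F$ the \emph{Borel model}. Put $P=\Lam A\otimes\Lam Y$, and let \emph{length} mean word length in $W$. Then
\[
D=\delta+D_1+D_3+\cdots,
\]
where $\delta$ lowers length by one and $D_j$ raises it by $j$. The associated pure model $K=(P\otimes\Lam W,\delta)$ is the Koszul complex of the polynomials $\delta w\in P$. It has finite-dimensional cohomology \cite[Prop.~32.4]{FHT}, so the \emph{relation ideal} $I=(\delta W)\subseteq P$ has height $q+r$. Therefore the \emph{corank}
\[
\kappa=-\chi_\pi-r=p-q-r
\]
is non-negative, which is the bound of Allday and Halperin \cite{AH}.

\begin{definition}
The action is of \emph{complete intersection type} if $I$ can be generated by $q+r$ elements.
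\end{definition}

Jessup and Lupton \cite{JL} proved that a two-stage space satisfies $\dim H(X)\ge 2^{\dim V-q}$. They deduced Conjecture~\ref{conj} under hypotheses on degrees and word lengths that force $r\le\dim V-q$. They also exhibited actions with $r>\dim V-q$, to which their method does not apply. Those actions are all of complete intersection type, so they are covered by our main result.

\begin{theorem}\label{thm:main}
Let $X$ be any elliptic space with a two-stage minimal model. For every almost free $T^r$-action of complete intersection type,
\[
\dim H(X;\Q)\ \ge\ 2^{\,r+\kappa/2}.
\]
In particular, Conjecture~\ref{conj} holds for these actions.
\end{theorem}

The coefficient $1/2$ is optimal (Example~\ref{ex:sharp}). We do not prove the theorem by bounding $r$ in terms of $V$. We show instead that the action forces $d$ to vanish to second order along a subspace of codimension $\kappa$ in the odd directions. This subspace need not be linear, and the main point is that its non-linearity costs nothing. When $Y\ne0$, and only then, we use Ma's recent preprint \cite{Ma}, which proves Halperin's conjecture on positively elliptic spaces.

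When $Y=0$ the hypothesis on $I$ can be weakened (Theorem~\ref{thm:excess}), and in the following cases it can be removed.

\begin{theorem}\label{thm:any}
Suppose that $Y=0$. Then Conjecture~\ref{conj} holds for an arbitrary almost free action in each of these cases.
\begin{enumerate}
\item $r\ge p-2$.
\item At most two generators of the minimal model have non-zero differential.
\item The model is two-stage, and $dW\subseteq(\theta_1,\dots,\theta_6)^2$ for some odd elements $\theta_i\in\Lam W$.
\end{enumerate}
\end{theorem}

These results fall short of Conjecture~\ref{conj}, which we do not settle even for arbitrary actions on two-stage spaces. Section~2 contains the proofs. Section~3 gives examples and isolates a statement that would complete the two-stage case when $Y=0$.

\section{Cohomology Bounds and a Normal Form for Borel Models}

\subsection{A substitution inequality}
In this subsection $\kk$ is a field of characteristic zero, and algebras are graded only by parity. Let $E$ be an exterior algebra over $\kk$ on $n$ odd generators, and let $\omega=(\omega_1,\dots,\omega_k)$ be a list of even elements of $E$ without constant term. Set
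\[
C(E;\omega)=(E\otimes\Lam(v_1,\dots,v_k),\ dv_j=\omega_j),\qquad
\rho(E;\omega)=2^{-n-k}\dim H\big(C(E;\omega)\big).
\]
Part (1) of the next lemma is the device used in the proof of \cite[Th.~2.3]{JL}.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item If every $\omega_j$ lies in the ideal generated by even elements $\eta=(\eta_1,\dots,\eta_l)$, then $\rho(E;\omega)\ge\rho(E;\eta)$.
\item Let $\widetilde E=E\otimes\Lam(x_1,\dots,x_s)$ with the $x_i$ odd. If $\widetilde\omega_j\in\widetilde E$ is even and congruent to $\omega_j$ modulo $(x_1,\dots,x_s)$, then $\rho(E;\omega)\ge\rho(\widetilde E;\widetilde\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adjoining an odd generator forms a mapping cone, so it at most doubles the dimension of the cohomology. Hence $\rho(E;\omega)\ge\rho(E;\omega,\eta)$. Let $v'_m$ be the generator with $dv'_m=\eta_m$, and write $\omega_j=\sum_m c_{jm}\eta_m$ with $c_{jm}$ even. Replacing $v_j$ by the cocycle $v_j-\sum_m c_{jm}v'_m$ shows that $\rho(E;\omega,\eta)=\rho(E;\eta)$.

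(2) Filter $C(\widetilde E;\widetilde\omega)$ by the powers of the ideal $(x_1,\dots,x_s)$. The associated graded complex is a sum of $2^s$ copies of $C(E;\omega)$.
\end{proof}

\begin{proposition}\label{prop:subst}
Let $\varphi\colon E_0\to E$ be a parity-preserving homomorphism of exterior algebras, and let $\eta$ be a list of even elements of $E_0$ without constant term. If every $\omega_j$ lies in the ideal generated by $\varphi(\eta)$, then $\rho(E;\omega)\ge\rho(E_0;\eta)$.
\end{proposition}

\begin{proof}
Write $E_0=\Lam(x_1,\dots,x_s)$. Let $\sigma$ be the automorphism of $E\otimes E_0$ that fixes $E$ and sends $x_i$ to $x_i+\varphi(x_i)$. Then $\sigma(\eta)\equiv\varphi(\eta)$ modulo $(x_1,\dots,x_s)$. The two parts of Lemma~\ref{lem:mono} give
\[
\rho(E;\omega)\ge\rho(E;\varphi(\eta))\ge\rho(E\otimes E_0;\sigma(\eta))=\rho(E\otimes E_0;\eta)=\rho(E_0;\eta).\qedhere
\]
\end{proof}

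The automorphism $\sigma$ is the familiar one which shows that, over a Hopf algebra, the tensor product of any module with a free module is free. The root-of-unity count in part (2) below goes back to \cite{DS,Ti}.

\begin{corollary}\label{cor:half}
\begin{enumerate}
\item For any two lists, $\rho(E;\omega,\omega')\ge\rho(E;\omega)\,\rho(E;\omega')$.
\item If $\theta_1,\dots,\theta_s\in E$ are odd and every $\omega_j$ lies in $(\theta_1,\dots,\theta_s)^2$, then $\rho(E;\omega)\ge2^{-s/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $\varphi$ to be the multiplication $E\otimes E\to E$ and use the K\"unneth formula.

For (2), put $\varphi(x_i)=\theta_i$ and let $\eta$ consist of the products $x_ix_j$ with $i<j$. It suffices to show that $\rho(E_0;\eta)\ge2^{-s/2}$. The complex $C(E_0;\eta)$ is defined over $\Q$, so we may compute over $\mathbb{C}$. Let $g$ act on a monomial that contains $m$ of the $x_i$ by the scalar $(\sqrt{-1})^m$. Then $gd=-dg$, so $d$ carries the $\lambda$-eigenspace $C_\lambda$ of $g$ into $C_{-\lambda}$. With the evident notation,
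\[
\dim C_\lambda=\dim H_\lambda+\operatorname{rank}d|_{C_\lambda}+\operatorname{rank}d|_{C_{-\lambda}}.
\]
Multiplying by $\lambda$ and summing gives $\sum_\lambda\lambda\dim H_\lambda=\operatorname{tr}g$. Hence
\[
\dim H\ \ge\ |\operatorname{tr}g|\ =\ 2^{\binom s2}\,|1+\sqrt{-1}|^{s}\ =\ 2^{\binom s2+s/2}.\qedhere
\]
\end{proof}

We now pass to general two-stage models.

\begin{theorem}\label{thm:lower}
Let $(\Lam Y\otimes\Lam W,d)$ be a two-stage elliptic minimal model, with scalars extended to $\kk$. Suppose that it contains even elements $y'_i\equiv y_i$ modulo $(W)$ and odd elements $\theta_1,\dots,\theta_s$ such that
\[
dW\subseteq(y'_1,\dots,y'_q)+(\theta_1,\dots,\theta_s)^2.
\]
Then its cohomology has dimension at least $2^{\,p-q-s/2}$.
\end{theorem}

\begin{proof}
The algebra map $\Lam U\otimes\Lam V\to\Lam U$ that kills $V$ fixes $dW$ elementwise. After applying it, we may assume that the $y'_i$ and the $\theta_j$ lie in $\Lam U$. In particular, they are cocycles.

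Put $E=\Lam U^{\odd}$. The $E$-algebra endomorphism of $\Lam U$ given by $y_i\mapsto y'_i$ induces the identity on the associated graded algebra of the finite $(U^{\odd})$-adic filtration. It is therefore an automorphism, and $\Lam U=\kk[y'_1,\dots,y'_q]\otimes E$.

Adjoin odd generators $z_i$ with $dz_i=y'_i$. This multiplies the dimension of the cohomology by at most $2^q$. Filtering by word length in $V$ shows that the enlarged complex is quasi-isomorphic to its quotient by the $y'_i$ and the $z_i$. That quotient is $C(E;\omega)$, where $\omega$ is the image in $E$ of the differentials of a basis of $V$. It has $p$ odd generators, and Corollary~\ref{cor:half}(2) applies to it. Thus $2^q\dim H\ge2^{p-s/2}$.
\end{proof}

Taking the $\theta_j$ to be a basis of $U^{\odd}$ recovers \cite[Th.~2.3]{JL}, with an extra factor $2^{\frac12\dim U^{\odd}}$. For the application, however, it is essential that the $\theta_j$ can be arbitrary odd elements.

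\subsection{A normal form}
We use the following result in the form given by Ma.

\begin{theorem}[{\cite[Main Theorem A]{Ma}}]\label{thm:Ma}
Let $P$ be a polynomial ring over a field of characteristic zero on $m$ variables of positive degree. Let $I$ be an ideal of finite codimension, generated by $m$ homogeneous elements of positive degree. Then $P/I$ has no non-zero derivation of negative degree.
\end{theorem}

The next proposition is a perturbation argument in the style of \cite{HS}. It does not assume that anything is two-stage. Consider an algebra
\[
F=P\otimes\Lam(\xi_1,\dots,\xi_m,\theta_1,\dots,\theta_s)
\]
in which $P$ is even, the $\xi_i$ and $\theta_\alpha$ are odd, and length means word length in these odd generators. Let $D=\delta+D_1+D_3+\cdots$ be a differential on $F$. Assume that $\delta\theta_\alpha=0$, and that the elements $f_i=\delta\xi_i$ form a regular sequence in $P$. We treat two situations together:
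\begin{itemize}
\item[(a)] $F$ is a Borel model with homogeneous generators, $P=\Lam A\otimes\Lam Y$, and $m=q+r$. Here we put $B=\Lam A$.
\item[(b)] $P=B$ is any commutative $\Q$-algebra, and $D$ is $B$-linear. Here we put $Y=0$.
\end{itemize}
Write $I=(f_1,\dots,f_m)\subseteq P$ and $\ft=(\theta_1,\dots,\theta_s)\subseteq F$.

\begin{proposition}\label{prop:normal}
There is a parity-preserving $B$-algebra automorphism $\psi$ of $F$, with $\psi-\mathrm{id}$ raising length, such that $\psi D\psi^{-1}-\delta$ takes all its values in $\ft^2$.
\end{proposition}

\begin{proof}
We have $\delta(\ft^2)\subseteq\ft^2$. Because the $f_i$ form a regular sequence,
\begin{equation}\label{eq:hom}
H(F/\ft^2,\delta)=(P/I)\otimes\langle 1,\theta_1,\dots,\theta_s\rangle ,
\end{equation}
and this vanishes in lengths $\ge2$. In the rest of the proof, $\equiv$ denotes congruence modulo $\ft^2$.

Fix an odd $j\ge1$, and assume inductively that $D_i$ takes values in $\ft^2$ for $1\le i<j$. The component of $D^2=0$ that raises length by $j-1$ gives
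\begin{equation}\label{eq:cycle}
\delta D_j+D_j\delta\equiv0 .
\end{equation}
We construct an even $B$-linear derivation $S$, raising length by $j+1$, such that $\delta S-S\delta\equiv D_j$.

First consider a generator $y\in Y$. By \eqref{eq:cycle}, $D_jy$ is a $\delta$-cycle of length $j$ in $F/\ft^2$. If $j\ge3$, it is a boundary by \eqref{eq:hom}. If $j=1$, write
\[
D_1y=\sum_\alpha X_\alpha(y)\,\theta_\alpha+\sum_i b_i(y)\,\xi_i ,
\]
and extend $X_\alpha$ to a $B$-linear derivation of $P$. Its degree is $1-|\theta_\alpha|<0$. Now $D_1f_i=-\delta D_1\xi_i$, and comparing the coefficients of $\theta_\alpha$ gives $X_\alpha(f_i)\in I$. So $X_\alpha$ induces a derivation of $P/I$ of negative degree. By Theorem~\ref{thm:Ma}, $X_\alpha(y)\in I$. The class of $D_1y$ in \eqref{eq:hom} is therefore zero. In either case we can choose $S(y)$, of length $j+1$, with $\delta S(y)\equiv D_jy$. By the Leibniz rule, $\delta S\equiv D_j$ on all of $P$.

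Next let $w$ be one of the odd generators. The element $D_jw+S(\delta w)$ has length $j+1\ge2$, and
\[
\delta\big(D_jw+S(\delta w)\big)\equiv\delta D_jw+D_j\delta w\equiv0 .
\]
By \eqref{eq:hom}, we can choose $S(w)$ of length $j+2$ with $\delta S(w)\equiv D_jw+S(\delta w)$. The derivation $\delta S-S\delta-D_j$ now sends every generator into $\ft^2$, so it takes all its values in $\ft^2$. In situation (a), each choice can be made so that $S$ has degree zero.

Since $S$ is nilpotent, $e^S$ is an automorphism of $F$, and
\[
e^SDe^{-S}=D-(\delta S-S\delta)+(\text{terms that raise length by at least }j+2).
\]
This conjugation leaves $\delta$ and the $D_i$ with $i<j$ unchanged. It replaces $D_j$ by a derivation with values in $\ft^2$. Length is bounded, so the induction ends after finitely many steps.
\end{proof}

\subsection{Actions of complete intersection type}

\begin{theorem}\label{thm:structure}
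Suppose that an elliptic space $X$ admits an almost free action of complete intersection type and of corank $\kappa$. Then its minimal model contains elements $y'_i\equiv y_i$ modulo $(W)$ and odd elements $\theta'_1,\dots,\theta'_\kappa$ such that the image of $d$ lies in
\[
(y'_1,\dots,y'_q)+(\theta'_1,\dots,\theta'_\kappa)^2 .
\]
\end{theorem}

\begin{proof}
Put $m=q+r$. By the graded Nakayama lemma, we can order a homogeneous basis $w_1,\dots,w_p$ of $W$ so that $f_i=\delta w_i$, for $i\le m$, generate $I$. These $m$ elements form a regular sequence. For $1\le\alpha\le\kappa$, write $\delta w_{m+\alpha}=\sum_i b_{\alpha i}f_i$ with homogeneous $b_{\alpha i}\in P$, and set
\[
\xi_i=w_i,\qquad \theta_\alpha=w_{m+\alpha}-\sum_i b_{\alpha i}w_i .
\]
This change of generators preserves length and puts us in situation (a).

Let $\psi$ be given by Proposition~\ref{prop:normal}. The image of $\delta$ lies in the ideal $(A,Y)$. Hence
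\[
D(F)\subseteq(A)+(\psi^{-1}y_1,\dots,\psi^{-1}y_q)+(\psi^{-1}\theta_1,\dots,\psi^{-1}\theta_\kappa)^2 .
\]
Let $y'_i$ and $\theta'_\alpha$ be the images of $\psi^{-1}y_i$ and $\psi^{-1}\theta_\alpha$ modulo $(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:structure}, we may apply Theorem~\ref{thm:lower} with $s=\kappa$. This gives
\[
\dim H(X)\ge2^{p-q-\kappa/2}=2^{r+\kappa/2}.\qedhere
\]
\end{proof}

The conjecture asks only for $2^r$, so this argument can afford twice as many elements $\theta_\alpha$. The next result uses that freedom. For the rest of this section we assume $Y=0$, and write $R=\Lam A$ and $\fm=(A)$.

\begin{theorem}\label{thm:excess}
Let $X$ be two-stage with $Y=0$, and consider any almost free action. Suppose that the $R$-module $R\otimes W$ has a homogeneous basis $w_1,\dots,w_p$ for which $(\delta w_1,\dots,\delta w_s)$ has height $s-\kappa$. Then $\dim H(X)\ge2^{p-s/2}$. In particular, Conjecture~\ref{conj} holds for the action if $s\le2\kappa$.
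\end{theorem}

\begin{proof}
Choose a prime $\mathfrak p\subseteq\fm$ of height $s-\kappa$ that contains $\delta w_1,\dots,\delta w_s$. The local ring $(R/\mathfrak p)_\fm$ has dimension $r-s+\kappa=p-s$, so $\delta w_{s+1},\dots,\delta w_p$ is a system of parameters for it. By \cite[Th.~8.1]{HH}, this ring has a big Cohen--Macaulay algebra $B$. That is, $\fm B\neq B$ and every system of parameters is a regular sequence on $B$.

Thus $B\otimes_RF$ is in situation (b), with $\theta_\alpha=w_\alpha$ for $\alpha\le s$. Proposition~\ref{prop:normal} shows that the image of its differential lies in $(\fm B)+(\psi^{-1}\ft)^2$. Reduce modulo a maximal ideal of $B$ that contains $\fm B$, and let $\kk$ be the residue field. We obtain the minimal model of $X$ over $\kk$, together with $s$ odd elements that satisfy the hypothesis of Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Actions with arbitrary relations}
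We keep $Y=0$, but we no longer assume that $X$ is two-stage. Let $K_j$ and $Z_j$ denote the chains and the cycles of length $j$ in the Koszul complex $K$, and let $H_j$ be its $j$th homology. Filter $F$ by
\[
F^j=Z_j\oplus K_{j+1}\oplus K_{j+2}\oplus\cdots .
\]

\begin{lemma}\label{lem:filt}
The $F^j$ are subcomplexes of $(F,D)$, with $F^iF^j\subseteq F^{i+j}$ and $H(F^j/F^{j+1})=H_j$. For $w\in W$, the element $\ell(w)=Dw-\delta w$ is a cocycle in $F^2$. If $j>\kappa$, then $H_j=0$ and $F^j$ is acyclic.
\end{lemma}

\begin{proof}
Since $\delta D_1=-D_1\delta$, we have $D_1Z_j\subseteq Z_{j+1}$. It follows that $F^j$ is a subcomplex, and that $D$ induces $\delta$ on $F^j/F^{j+1}=Z_j\oplus K_{j+1}/Z_{j+1}$. The assertion about products is clear. As $\delta w\in R$, we have $D\ell(w)=0$ and $\delta D_1w=0$. Finally, the Koszul homology of $p$ elements that generate an ideal of grade $r$ vanishes above $p-r$ \cite[Th.~1.6.17]{BH}.
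\end{proof}

Order a homogeneous basis $w_1,\dots,w_p$ of $W$ by degree, choosing it to contain a basis of $\ker d|_W$. Write $W_m=\langle w_1,\dots,w_m\rangle$.

\begin{proposition}\label{prop:height}
Put $e=\lfloor\kappa/2\rfloor+1$. Then $[dw_{m+1}]^e=0$ in $H(\Lam W_m)$ for every $m$. Consequently, $\dim H(X)\ge2^p/e^k$, where $k=\dim dW$.
\end{proposition}

\begin{proof}
The subalgebra $F_m=R\otimes\Lam W_m$ is stable under $D$ and contains $Dw_{m+1}$. By Krull's theorem, the ideal $(\delta W_m)$ has height at least $r-(p-m)=m-\kappa$. So its Koszul homology also vanishes above $\kappa$, and the proof of Lemma~\ref{lem:filt} applies to $F_m$. The cocycle $\ell(w_{m+1})^e$ lies in the acyclic complex $F_m^{2e}$. Reducing modulo $\fm$ proves the first assertion.

By the Gysin sequence, $\dim H(\Lam W_{m+1})$ is twice the dimension of the kernel of multiplication by $[dw_{m+1}]$ on $H(\Lam W_m)$. This kernel has dimension at least $\frac1e\dim H(\Lam W_m)$, and it is the whole space when $dw_{m+1}=0$.
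\end{proof}

In the next proof we estimate the cohomology of a tensor product in two ways, a strategy familiar from \cite{AB,Wa}.

\begin{theorem}\label{thm:two}
If $Y=0$ and $\kappa=2$, then $\dim H(X)>2^{p-1}=2^{r+1}$.
\end{theorem}

\begin{proof}
Put $h_j=\dim H_j$. The elliptic model $K$ has more odd generators than even ones, so its Euler characteristic is zero \cite[Prop.~32.10]{FHT}. Thus $h_1=h_0+h_2$ and $\dim H(K)=2h_1$.

We claim that the connecting maps $\partial\colon H_j\to H_{j+1}$ of the filtration $F^\bullet$ vanish. They are $R$-linear and $H_0$ is generated by $1$, so this is clear for $j=0$.

For $j=1$, recall that $H(K)$ satisfies Poincar\'e duality, and that $K$ and $F$ have the same formal dimension $n$ \cite[Th.~32.6, Prop.~38.3]{FHT}. Let $\mu$ span $H^n(K)$. If $x\in H_2$ is non-zero and homogeneous, then $xx'=\mu$ for some $x'$. Because $H_j=0$ for $j>2$, we may take $x'\in H_0=R/I$. So every non-zero graded $R$-submodule of $H_2$ contains $\mu$. If $\partial H_1$ were non-zero, then $\mu$ would be a boundary in the spectral sequence of $F^\bullet$. This would give $H^n(F)=0$, a contradiction. The claim follows.

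Now consider $G=F\otimes_RK$. It is an extension with base $K$ and fibre $(\Lam W,d)$, so the Serre spectral sequence gives
\[
\dim H(G)\le2h_1\dim H(X).
\]
On the other hand, put $\eta_i=w_i\otimes1-1\otimes w_i$. Then $G=F\otimes\Lam(\eta_1,\dots,\eta_p)$, with $D\eta_i=\ell(w_i)\in F^2$. Filter $G$ by the subcomplexes $F^j\otimes\Lam(\eta_1,\dots,\eta_p)$. The first page has three columns, namely $H_j\otimes\Lam(\eta_1,\dots,\eta_p)$ for $j=0,1,2$. The first differential is $\partial\otimes1=0$, so the whole middle column survives. The unit also survives. Hence $\dim H(G)>2^ph_1$, and comparing the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
(1) If $\kappa\le1$, then $e=1$ in Proposition~\ref{prop:height}. If $\kappa=2$, use Theorem~\ref{thm:two}.

(2) We have $e\le2^{\lfloor\kappa/2\rfloor}$, so $e^2\le2^\kappa$. Apply Proposition~\ref{prop:height}.

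(3) By (1) we may assume $\kappa\ge3$. Theorem~\ref{thm:lower} then gives $\dim H(X)\ge2^{p-3}\ge2^r$.
\end{proof}

\section{Examples, Comments and Questions}

\subsection{Actions with $r>\dim V-q$}

\begin{example}
Examples 3.1, 3.2 and 3.3 of \cite{JL} give three such actions; the second is due to F\'elix and the third to Halperin. In the notation used there, their relation ideals are
\[
(a^3w,\ w^2+a^{18}),\qquad(a_1^2,\ a_2^5,\ a_3^6),\qquad(x^2,\ a^3,\ w^2).
\]
Each is a complete intersection. The coranks are $5$, $4$ and $5$, so Theorem~\ref{thm:main} gives the lower bounds $2^{7/2}$, $2^5$ and $2^{7/2}$. The bound $2^{\dim V-q}$ gives $1$, $4$ and $1$, which in each case is less than $2^r$.

In the second example $dv_1=u_1u_5$ and $dv_2=u_1u_2u_3u_4$. Here one can take $u_1,u_2,u_3,u_5$ as the elements $\theta'_\alpha$ of Theorem~\ref{thm:structure}. Theorem~\ref{thm:any}(2) applies to every almost free action on this space.
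\end{example}

\subsection{Sharpness}

\begin{example}\label{ex:sharp}
Take generators $u_1,\dots,u_s$ of degree $3$ and $v_{ij}$ of degree $5$, with $dv_{ij}=u_iu_j$ for $i<j$. The formula $Dv_{ij}=u_iu_j+a_{ij}^3$ defines a Borel model of complete intersection type, with $r=\binom s2$ and $\kappa=s$. By \cite[Prop.~4.2]{Ha85}, it is realized by an action on a finite complex of this rational homotopy type. By \cite{GKT}, the dimension of the cohomology is asymptotic to a constant multiple of $s^{1/8}\,2^{r+s/2}$. So the coefficient $1/2$ in Theorem~\ref{thm:main} cannot be increased.
\end{example}

\begin{example}
Theorem~\ref{thm:structure} holds for all elliptic spaces, but the inequality of Theorem~\ref{thm:main} does not. Take generators $x_{ij}$ of degree $2(j-i)+1$ for $1\le i<j\le m$, with $dx_{ij}=\sum_k x_{ik}x_{kj}$. The cohomology has dimension $m!$ by Kostant's theorem \cite{Ko}. Adding $a^m$ to $dx_{1m}$ gives a Borel model of complete intersection type, with $r=1$ and $\kappa=\binom m2-1$. For large $m$ we have $m!<2^{r+\kappa/2}$.
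\end{example}

\subsection{The remaining two-stage case}
Not every Borel model is of complete intersection type. For instance, the model of $S^3\times S^3\times S^3$ has a Borel model with $I=(a_1^2,a_1a_2,a_2^2)$. There $\kappa=1$, and Theorem~\ref{thm:excess} applies with $s=2$. For a general relation ideal the homology in \eqref{eq:hom} need not vanish in lengths $\ge2$, and the proof of Proposition~\ref{prop:normal} breaks down. Its conclusion is stronger than the conjecture requires, however.

\begin{question}
Suppose that $Y=0$ and that $X$ admits an almost free action of corank $\kappa$. After an extension of scalars, are there always odd elements $\theta_1,\dots,\theta_{2\kappa}$ with $dW\subseteq(\theta_1,\dots,\theta_{2\kappa})^2$?
\end{question}

By Theorem~\ref{thm:lower}, a positive answer would prove Conjecture~\ref{conj} for every two-stage space with only odd rational homotopy.

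\end{document}
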